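\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Electron and Hall-magnetohydrodynamics systems]{Global regularity of the $2\frac12$-dimensional electron and Hall-magnetohydrodynamics systems at and slightly below critical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B65; 76W05}
\keywords{Electron magnetohydrodynamics; Hall-magnetohydrodynamics; global regularity.}

\begin{abstract}
We estimate the Hall term against an arbitrary radial Fourier weight and then adapt the weight to the initial data. First, we prove that the $2\frac12$-dimensional electron magnetohydrodynamics system with diffusion $\Lambda^{\alpha}(b_1,b_2,0)+\Lambda^{\beta}(0,0,b_3)$ is globally regular whenever $\alpha+\max\{\alpha,\beta\}\ge 6$. No vertical diffusion is needed if $\alpha=3$, and for $\alpha>0$ the critical diffusion may be weakened by a full logarithm. Second, we reach the supercritical order $\alpha=3-\epsilon$ for data of size $O(\epsilon^{-1})$. Third, we treat the Hall-magnetohydrodynamics system, including the case of zero viscosity. There the total number of derivatives in the diffusion drops from the $11+\epsilon$ of Rahman and Yamazaki to $8+\epsilon$.
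\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation from physics and real-world applications}
Below the ion inertial length, the ions and electrons of a plasma no longer move together. The Hall-magnetohydrodynamics (Hall-MHD) system, which goes back to Lighthill \cite{L60}, accounts for this separation and is a standard model of fast magnetic reconnection. Treating the ions as immobile gives the electron MHD system. Both are often studied for fields with three components that depend on two variables, the $2\frac12$-dimensional ($2\frac12$-D) setting. Even there, it is not known whether smooth solutions with Laplacian diffusion stay smooth. We ask how much diffusion suffices, and on which components. Our answers are as follows.
\begin{enumerate}[(a)]
\item The electron MHD system is globally regular along an entire critical curve of horizontal and vertical diffusion, and logarithmically below it. One end of the curve has no vertical diffusion and the other has no horizontal diffusion (Theorem \ref{T1}).
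\item Horizontal diffusion of order $3-\epsilon$ alone suffices for data of size $O(\epsilon^{-1})$ (Theorem \ref{T2}).
\item The Hall-MHD system is globally regular in three new regimes. One has no viscosity at all. Another differs from the classical system only in the diffusion of the scalar $b_3$ (Theorem \ref{T3}).
\end{enumerate}

\subsection{Previous works}
All functions are defined on $\R^2$. We write $\Lambda\triangleq(-\Delta)^{\frac12}$ and $\nabla^\perp\triangleq(-\partial_2,\partial_1)$. For $f=(f_1,f_2,f_3)$ we put $f_h\triangleq(f_1,f_2,0)$ and $f_v\triangleq(0,0,f_3)$. The magnetic field is $b$, the velocity is $u$, and $j\triangleq\nabla\times b$, $\omega\triangleq\nabla\times u$. Let $m_h,m_v:[0,\infty)\to[0,\infty)$ be continuous with at most polynomial growth. We consider the electron MHD system
\begin{equation}\label{E}
\partial_tb+\nabla\times(j\times b)+m_h(\Lambda)b_h+m_v(\Lambda)b_v=0,\qquad\nabla\cdot b=0,
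\end{equation}
and the Hall-MHD system with a viscous operator $\mathcal M$,
\begin{subequations}\label{H}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi+\mathcal Mu=(b\cdot\nabla)b,\qquad\nabla\cdot u=\nabla\cdot b=0,\\
&\partial_tb+(u\cdot\nabla)b+\nabla\times(j\times b)+m_h(\Lambda)b_h+m_v(\Lambda)b_v=(b\cdot\nabla)u.
\end{align}
\end{subequations}
The classical system has $\mathcal M=-\Delta$ and $m_h=m_v=r^2$. For it, weak solutions, local well-posedness and blow-up criteria are found in \cite{ADFL11,CDL14,CL14}. Global solutions with small $j_3$ are constructed in \cite{BKS24}.

Now let $m_h=r^\alpha$ and $m_v=r^\beta$; our exponents always count derivatives. Local well-posedness holds for $\alpha=\beta>1$ by Chae, Wan and Wu \cite{CWW15}. For \eqref{E}, Dai and Babaei \cite{DB25} proved it when one component has Laplacian diffusion and the other has none. Peng \cite{P26} proved it on the torus for $0<\alpha,\beta<2$ with $\alpha+\beta>2$. Without diffusion the problem is ill-posed \cite{JO22}. The computations of Hu, Peng and Yang \cite{HPY26} suggest that $\alpha$ matters more than $\beta$ for the formation of current sheets.

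When $\alpha=\beta$, the energy is scale-invariant for \eqref{E} at $\alpha=3$. Rahman and Yamazaki proved global regularity for $(\alpha,\beta)=(3,2)$ in \cite{RY22}. In \cite[Theorems 2.2--2.3]{RY23} they reached
\begin{equation}\label{RY}
m_h=r^3,\qquad m_v=r^\gamma,\qquad\mathcal Mu=\Lambda^\gamma u_h-\Delta u_v,\qquad1<\gamma<2,
\end{equation}
for both \eqref{E} and \eqref{H}, and asked whether less diffusion would do. To our knowledge \eqref{RY} is the best result for arbitrary data, and none is available with $\alpha<3$ or without viscosity.

\subsection{Motivation from previous works}
The proofs in \cite{RY22,RY23} rest on cancellations in the $H^1$- and $H^2$-estimates of the Hall term. The local theories \cite{DB25,P26} use a related cancellation between low and high frequencies. Proposition \ref{P31} expresses this structure for every radial Fourier weight. Its bound involves only the \emph{increments} of the weight, so a slowly growing weight produces a small nonlinear term.

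For the hyperdissipative Navier-Stokes equations, Tao \cite{T09} showed that the critical dissipation can be weakened logarithmically. Barbato, Morandin and Romito \cite{BMR14} then obtained the integral condition \eqref{Osg} below, through a recursive inequality for energy tails. Colombo and Haffter \cite{CH21} reached supercritical powers that depend on the data. We obtain both types of result from one family of weights, chosen so that any given datum is small for one of them. The idea of fitting a preserved quantity to the datum is borrowed from the modulus of continuity method \cite{KNV07,DKV12}.

\section{Statement of main results}
We call $g:[0,\infty)\to[1,\infty)$ \emph{slowly varying} if it is continuous and non-decreasing and $g(2r)/g(r)\to1$ as $r\to\infty$. Consider the following two hypotheses, required for $r\ge1$.
\begin{enumerate}[(A)]
\item $m_h(r)\ge r^3/g(r)$ with $g$ slowly varying. Here $m_v\ge0$ is arbitrary, and we set $\alpha\triangleq3$, $g_h\triangleq g$.
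\item $m_h(r)\ge r^\alpha/g_h(r)$ and $m_v(r)\ge r^{6-\alpha}/g_v(r)$, with $\alpha\in(0,3]$ and $g_h,g_v$ slowly varying. Here we set $g\triangleq\sqrt{g_hg_v}$.
\end{enumerate}
Each hypothesis includes the condition
\begin{equation}\label{Osg}
\int_1^\infty\frac{dr}{r\,g(r)}=\infty .
\end{equation}
An \emph{$H^s$-solution} of \eqref{E} on $[0,T]$ is a solution with
\[
b\in C([0,T];H^s),\qquad\sqrt{m_h}(\Lambda)b_h,\ \sqrt{m_v}(\Lambda)b_v\in L^2_TH^s_x.
\]
For \eqref{H} we also require $u\in C([0,T];H^s)$ and $\mathcal M^{\frac12}u\in L^2_TH^s_x$. The solution is \emph{global} if this holds for every $T<\infty$.

\begin{theorem}\label{T1}
Assume (A) or (B), and let $s\ge3$. For every divergence-free $b^{\mathrm{in}}\in H^s(\R^2)$, the system \eqref{E} has a unique global $H^s$-solution with $b|_{t=0}=b^{\mathrm{in}}$. The same holds for $s>3$ if $m_v(r)\ge r^6$ for $r\ge1$ and $m_h\ge0$ is arbitrary.
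\end{theorem}

In particular, the diffusion $\Lambda^\alpha b_h+\Lambda^\beta b_v$ with $\alpha,\beta\ge0$ gives global regularity whenever
\begin{equation}\label{curve}
\alpha+\max\{\alpha,\beta\}\ge6 .
\end{equation}
Theorem \ref{T1} also covers $m_h=r^3/\log(e+r)$ with $m_v=0$. This improves \cite[Theorem 2.2]{RY23} in both components.

\begin{theorem}\label{T2}
There is an absolute constant $c_0>0$ with the following property. Let $0<\epsilon\le\frac18$, $m_h=r^{3-\epsilon}$, $m_v\ge0$ and $s\ge3$. If $b^{\mathrm{in}}\in H^s(\R^2)$ is divergence-free and $\|b^{\mathrm{in}}\|_{\dot H^\epsilon}\le c_0/\epsilon$, then \eqref{E} has a unique global $H^s$-solution with $b|_{t=0}=b^{\mathrm{in}}$.
\end{theorem}

\begin{theorem}\label{T3}
Assume one of the following.
\begin{enumerate}[(1)]
\item $\mathcal M=0$, and (A) or (B) holds with $\alpha>2$. On $[1,\infty)$ we have $m_v\gtrsim r^\beta$ for some $\beta>2$, and each $m\in\{m_h,m_v\}$ is $C^2$ with $r|m'|+r^2|m''|\lesssim m$.
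\item $\mathcal M=-\Delta$, (A) or (B) holds, and $m_h\gtrsim r^2$ on $[1,\infty)$.
\item $\mathcal Mu=\Lambda^\gamma u_h-\Delta u_v$ and $m_v=r^\gamma$ with $\gamma\in[1,2]$, and (A) holds.
\end{enumerate}
Let $s\ge3$. For all divergence-free $u^{\mathrm{in}},b^{\mathrm{in}}\in H^s(\R^2)$, the system \eqref{H} has a unique global $H^s$-solution with these initial data.
\end{theorem}

\begin{remark}\rm
\begin{enumerate}[(1)]
\item Case (1) allows zero viscosity together with $\Lambda^3b_h+\Lambda^{2+\epsilon}b_v$, or with $\Lambda^{2+\epsilon}b_h+\Lambda^{4-\epsilon}b_v$. Following \cite{RY23}, add up the orders of diffusion over the six components of $(u,b)$. Both examples give $8+\epsilon$, against $11+\epsilon$ for \eqref{RY} and $12$ for the classical system.
\item Case (2) allows $m_v=0$ under (A). Under (B) it allows the classical terms $-\Delta u$ and $-\Delta b_h$, with $m_v=r^4/\log^2(e+r)$ acting on $b_3$.
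\item Case (3) contains \cite[Theorem 2.3]{RY23}. It adds the endpoint $\gamma=1$ and the logarithmic weakening of $m_h$.
\end{enumerate}
\end{remark}

\begin{remark}\rm
Two questions are left open.
\begin{enumerate}[(1)]
\item We do not settle the classical case $\alpha=\beta=2$. Nor do we reach any fixed pair of powers violating \eqref{curve} for all data.
\item We do not prove that \eqref{Osg} is necessary. The following heuristic suggests that it is the limit of arguments based on energy transfer alone. The Hall term can move an energy $e$ from frequency $N$ to $2N$ in time $N^{-3}e^{-1/2}$. Meanwhile the diffusion $N^3/g(N)$ lowers $e^{1/2}$ by about $1/g(N)$. These losses exhaust every initial energy exactly when \eqref{Osg} holds.
\end{enumerate}
\end{remark}

Section \ref{S3} contains the estimates of the Hall term. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The Appendix gives the local theory and justifies the weighted energy identities.

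\section{The cancellation within the Hall term}\label{S3}
For a weight $\phi:(0,\infty)\to[0,\infty)$ we define
\[
\|f\|_\phi^2\triangleq\int_{\R^2}\phi(|\xi|)|\hat f(\xi)|^2d\xi,\qquad
\mathcal H_\phi(b)\triangleq-\int_{\R^2}\nabla\times(j\times b)\cdot\phi(\Lambda)b\,dx,
\]
where the Fourier transform is unitary. For unbounded $\phi$, we understand $\mathcal H_\phi$ as the symmetrized integral \eqref{sym} below. For $k\in\mathbb Z$, let $[f]_k$ be the $L^2$-norm of $\hat f$ on the shell $\{2^{k-1}<|\xi|\le2^k\}$. We put $A_k\triangleq[b_h]_k$ and $V_k\triangleq[b_3]_k$. For any sequence we write $\tilde x_k\triangleq x_k+x_{k-1}$.

Suppose $\xi^1+\xi^2+\xi^3=0$, with the shortest vector in shell $l$ and the longest in shell $k$. Then the two larger lengths lie in $(2^{k-2},2^k]$ and differ by at most $2^l$. Consider the part of this set where $\xi^1$ is the shortest vector. By Young's convolution inequality and the Cauchy--Schwarz inequality, the integral over that part satisfies
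\begin{equation}\label{Young}
\int|\hat f_1(\xi^1)\hat f_2(\xi^2)\hat f_3(\xi^3)|\lesssim2^l[f_1]_l\widetilde{[f_2]}_k\widetilde{[f_3]}_k .
\end{equation}
We will also use, for $c>0$,
\begin{equation}\label{sum}
\sum_{l\le k}2^{-c(k-l)}x_ly_kz_k\lesssim_c\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
\end{equation}

\begin{proposition}\label{P31}
Let $\eta\in[0,1]$, and suppose that for every $k\in\mathbb Z$
\begin{subequations}\label{Phi}
\begin{align}
|\phi(r)-\phi(r')|&\le2^{-k}\Phi_k|r-r'|&&\text{for }2^{k-2}\le r\le r'\le2^k,\label{Phia}\\
|\phi(r)-\phi(r')|&\le(2^k/r)^\eta\Phi_k&&\text{for }0<r\le r'\le2^k.\label{Phib}
\end{align}
\end{subequations}
If $\nabla\cdot b=0$, then $|\mathcal H_\phi(b)|\le C(\mathrm I+\mathrm{II})$ with an absolute constant $C$, where
\[
\mathrm I\triangleq\sum_{l\le k}\Phi_k2^{\eta(k-l)}2^{3l}V_l\tilde A_k^2,\qquad
\mathrm{II}\triangleq\sum_{l\le k}\Phi_k2^{2l+k}A_l\tilde A_k\tilde V_k.
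\]
\end{proposition}

\begin{proof}
Since $\nabla\times(j\times b)=\nabla\times((b\cdot\nabla)b)$ and nothing depends on $x_3$,
\begin{equation}\label{comp}
\nabla\times(j\times b)=\big(-\nabla^\perp(b_h\cdot\nabla b_3),\ b_h\cdot\nabla j_3\big).
\end{equation}
Integration by parts gives
\[
\mathcal H_\phi(b)=\int_{\R^2}j_3\,b_h\cdot\nabla\phi(\Lambda)b_3-(\phi(\Lambda)j_3)\,b_h\cdot\nabla b_3\,dx.
\]
Write $b_h=\nabla^\perp a$, so that $j_3=\Delta a$ and $|\hat a|=|\hat b_h|/|\xi|$. Put $r_i\triangleq|\xi^i|$ and $\phi_i\triangleq\phi(r_i)$. In Fourier variables the coefficient of $\hat a(\xi^1)\hat a(\xi^2)\hat b_3(\xi^3)$ is a constant multiple of $(\xi^1\wedge\xi^2)r_1^2(\phi_3-\phi_1)$. Averaging over the exchange of $\xi^1$ and $\xi^2$, we get
\begin{equation}\label{sym}
\mathcal H_\phi(b)=c\int_{\xi^1+\xi^2+\xi^3=0}(\xi^1\wedge\xi^2)\,P\,\hat a(\xi^1)\hat a(\xi^2)\hat b_3(\xi^3),
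\end{equation}
where
\[
P\triangleq(\phi_3-\phi_1)r_1^2-(\phi_3-\phi_2)r_2^2=(\phi_3-\phi_1)(r_1^2-r_2^2)-(\phi_1-\phi_2)r_2^2 .
\]
The integrand is therefore bounded by $\Gamma\,|\hat b_h(\xi^1)||\hat b_h(\xi^2)||\hat b_3(\xi^3)|$, with $\Gamma\triangleq|\xi^1\wedge\xi^2||P|/(r_1r_2)$. Let the shortest vector lie in shell $l$ and the longest in shell $k$.

Suppose that $\xi^3$ is the shortest. Then $|\xi^1\wedge\xi^2|=|\xi^1\wedge\xi^3|\le r_1r_3$. The second expression for $P$ and \eqref{Phi} give $|P|\lesssim2^{\eta(k-l)}2^{k+l}\Phi_k$. Hence $\Gamma\lesssim2^{\eta(k-l)}2^{2l}\Phi_k$, and \eqref{Young} leads to $\mathrm I$.

Suppose that $\xi^2$ is the shortest; the case of $\xi^1$ is symmetric. The first expression for $P$ gives
\[
\Gamma\le|P|\lesssim2^{k+l}\Phi_k+2^{\eta(k-l)}2^{2l}\Phi_k\lesssim2^{k+l}\Phi_k,
\]
and \eqref{Young} leads to $\mathrm{II}$.
\end{proof}

We next choose a weight for which $\Phi_k$ exactly compensates the weakness of the diffusion.

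\begin{proposition}\label{P32}
Let $0<\alpha\le3$ and $0<\eta\le\alpha/8$. Let $G,g_h,g_v$ be positive, continuous and non-decreasing on $(0,\infty)$. Suppose that $G(\lambda r)\le K\lambda^\eta G(r)$ for all $\lambda\ge1$ and $r>0$, and that
\begin{equation}\label{weight}
\phi(r)\triangleq\Big(\int_r^\infty\frac{d\rho}{\rho\,G(\rho)}\Big)^{-2}
\end{equation}
is positive. Then $\phi$ is increasing, and
\begin{equation}\label{doub}
\phi(\lambda r)\le K^2\lambda^{2\eta}\phi(r)\quad(\lambda\ge1),\qquad r\phi'(r)\le2K\eta\,\phi(r).
\end{equation}
Consider the two cases
\begin{align*}
&\text{\rm(A)}\ \ \alpha=3,\ g_h\le G,&&\mathcal D_\phi(b)\triangleq\|b_h\|^2_{\phi r^3/g_h};\\
&\text{\rm(B)}\ \ g_hg_v\le G^2,&&\mathcal D_\phi(b)\triangleq\|b_h\|^2_{\phi r^\alpha/g_h}+\|b_3\|^2_{\phi r^{6-\alpha}/g_v}.
\end{align*}
In either case there is $C_*=C_*(\alpha,\eta,K)$ such that every divergence-free $b$ satisfies
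\begin{equation}\label{key}
|\mathcal H_\phi(b)|\le C_*\|b\|_\phi\,\mathcal D_\phi(b).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $\rho\mapsto\lambda\rho$ in \eqref{weight} gives the first bound in \eqref{doub}. The second follows from $r\phi'=2\phi^{3/2}/G$ and $\phi^{-1/2}\ge(K\eta G)^{-1}$.

In this proof put $\phi_k\triangleq\phi(2^k)$ and $G_k\triangleq G(2^k)$. For $r\le2^k$ we have $r\phi'(r)\le2K(2^k/r)^\eta\phi_k^{3/2}/G_k$. Integrating shows that \eqref{Phi} holds with $\Phi_k=C\phi_k^{3/2}/G_k$. By \eqref{doub},
\begin{equation}\label{ratio}
\Phi_k\lesssim2^{\eta(k-l)}\phi_l^{1/2}\phi_k/G_k\qquad(l\le k).
\end{equation}
Define
\[
p_k\triangleq\phi_k^{1/2}(A_k+V_k),\qquad
q_k\triangleq\phi_k^{1/2}\Big(\frac{2^{\alpha k/2}}{g_h(2^k)^{1/2}}A_k+\frac{2^{(3-\alpha/2)k}}{g_v(2^k)^{1/2}}V_k\Big),
\]
omitting the last term in case (A). Then $\|p\|_{\ell^2}\lesssim\|b\|_\phi$ and $\|q\|_{\ell^2}^2\lesssim\mathcal D_\phi(b)$.

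We insert \eqref{ratio} into $\mathrm I$ and $\mathrm{II}$ and express two of the three factors through $q$. By monotonicity, the resulting values of $g_h^{1/2}$ and $g_v^{1/2}$ have product at most $G_k$. In case (A) we use the two horizontal factors and obtain
\[
\mathrm I\lesssim\sum_{l\le k}2^{-(3-2\eta)(k-l)}p_l\tilde q_k^2,\qquad
\mathrm{II}\lesssim\sum_{l\le k}2^{-(\frac12-\eta)(k-l)}q_l\tilde q_k\tilde p_k .
\]
In case (B) we use the vertical factor and one factor $\tilde A_k$, and obtain
\[
\mathrm I\lesssim\sum_{l\le k}2^{-(\frac\alpha2-2\eta)(k-l)}q_l\tilde q_k\tilde p_k,\qquad
\mathrm{II}\lesssim\sum_{l\le k}2^{-(2-\eta)(k-l)}p_l\tilde q_k^2 .
\]
All four decay rates are positive, so \eqref{sum} gives \eqref{key}.
\end{proof}

The last estimate shows that a small gain over the energy controls every higher norm. Given $\alpha$ and $0<\delta\le\alpha/24$, we set
\begin{equation}\label{par}
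\sigma\triangleq2\delta,\qquad\mu\triangleq\frac{\alpha-\delta}2,\qquad
\nu\triangleq\begin{cases}0&\text{in case (A)},\\3-\frac{\alpha+\delta}2&\text{in case (B)},\end{cases}
\end{equation}
and
\[
\psi_s(r)\triangleq(1+r^2)^s,\qquad E_s\triangleq\|b\|_{H^s}^2,\qquad D_s\triangleq\|b_h\|_{H^{s+\mu}}^2+\|b_3\|_{H^{s+\nu}}^2.
\]

\begin{proposition}\label{P33}
There is $N=N(\alpha,\delta)\ge1$ such that for all $s\ge1$, $c_1>0$ and divergence-free $b$,
\[
|\mathcal H_{\psi_s}(b)|\le c_1D_s+C(1+E_\sigma^N+D_\sigma)E_s,\qquad C=C(\alpha,\delta,s,c_1).
\]
\end{proposition}

\begin{proof}
The weight $\psi_s$ satisfies \eqref{Phi} with $\eta=0$ and $\Phi_k=2s\,\psi_s(2^k)$. We have $A_l+V_l\lesssim2^{-\sigma l}E_\sigma^{1/2}$ for all $l$.

In case (A), $3-\mu=\mu+\delta\le\mu+\sigma$, so $A_l\lesssim2^{(\mu-3)l}D_\sigma^{1/2}$. Summing first over $l\le k$, and using $\mu>1$ for $\mathrm{II}$, we get
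\[
\mathrm I\lesssim E_\sigma^{1/2}\|b_h\|_{H^{s+\mu-\delta/2}}^2,\qquad
\mathrm{II}\lesssim D_\sigma^{1/2}\|b_h\|_{H^{s+\mu}}\|b_3\|_{H^s}.
\]
In case (B), $3-\mu=\nu+\delta\le\nu+\sigma$, so $V_l\lesssim2^{(\mu-3)l}D_\sigma^{1/2}$. Since $\mu>0$ and $3-\sigma=\mu+\nu-\delta$,
\[
\mathrm I\lesssim D_\sigma^{1/2}\|b_h\|_{H^{s+\mu}}\|b_h\|_{H^s},\qquad
\mathrm{II}\lesssim E_\sigma^{1/2}\|b_h\|_{H^{s+\mu}}\|b_3\|_{H^{s+\nu-\delta}}.
\]
Interpolation between $E_s$ and $D_s$, followed by Young's inequality, finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}
By Proposition \ref{PA} there is a unique maximal solution. It suffices to bound $E_s$ on $[0,T)$ when its lifespan $T$ is finite. We use the identity
\begin{equation}\label{id}
\frac12\frac d{dt}\|b\|_\phi^2+\mathcal Q_\phi(b)=\mathcal H_\phi(b),\qquad
\mathcal Q_\phi(b)\triangleq\|b_h\|_{\phi m_h}^2+\|b_3\|_{\phi m_v}^2.
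\end{equation}
Since $\mathcal H_1=0$, it contains the energy bound
\begin{equation}\label{energy}
\|b\|_{L^2}\in L^\infty(0,T),\qquad\mathcal Q_1(b)\in L^1(0,T).
\end{equation}

Assume (A) or (B), fix $0<\delta\le\alpha/24$, and put $\eta\triangleq3\delta$. A slowly varying function satisfies $g(2r)\le2^\delta g(r)$ for large $r$. Hence $g(\lambda r)\le K\lambda^\delta g(r)$ for some $K$ and all $\lambda\ge1$, $r\ge0$. The same is true of $g_h$ and $g_v$, so
\begin{equation}\label{coer}
1+m_h\gtrsim\psi_\mu,\qquad1+m_v\gtrsim\psi_\nu,\qquad D_s\lesssim E_s+\mathcal Q_{\psi_s}(b).
\end{equation}
For $R\ge1$, let $\phi_R$ be the weight \eqref{weight} associated with
\[
G_R(r)\triangleq g(r)\max\{1,r/R\}^{2\delta}.
\]
Proposition \ref{P32} applies with $K$ and $C_*$ \emph{independent of $R$}. The lower bounds in (A) and (B) give $\mathcal D_{\phi_R}(b)\le\|b\|^2_{\phi_R}+\mathcal Q_{\phi_R}(b)$. By \eqref{doub} and \eqref{Osg},
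\begin{equation}\label{small}
\phi_R(r)\le K^2\epsilon_R\max\{1,r\}^{2\eta},\qquad
\epsilon_R\triangleq\phi_R(1)\le\Big(\int_1^R\frac{dr}{r\,g(r)}\Big)^{-2}\xrightarrow[R\to\infty]{}0 .
\end{equation}
On the other hand, $G_R(r)\ge(r/R)^\sigma$ implies
\begin{equation}\label{lower}
\phi_R(r)\ge\sigma^2(r/R)^{2\sigma}.
\end{equation}
We state the next step in a form that also applies to \eqref{H}.

\begin{proposition}\label{P41}
Assume (A) or (B). Let $T<\infty$, and let $b$ be divergence-free on $[0,T)$ and satisfy \eqref{energy}. Suppose that for each $R\ge1$ there is a locally absolutely continuous $X_R\ge\|b\|_{\phi_R}^2$ with
\[
\tfrac12X_R'+\tfrac12\mathcal Q_{\phi_R}(b)\le\mathcal H_{\phi_R}(b)+F(t)(X_R+\epsilon_R),\qquad X_R(0)\le C_1\epsilon_R,
\]
where $C_1$ and $0\le F\in L^1(0,T)$ do not depend on $R$. Then
\begin{equation}\label{gain}
E_\sigma\in L^\infty(0,T),\qquad D_\sigma\in L^1(0,T).
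\end{equation}
\end{proposition}

\begin{proof}
By \eqref{small} we can fix $R$ so large that
\[
M\triangleq(C_1+1)\,\epsilon_R\exp\Big(2\int_0^T(1+F)\,dt\Big)<(4C_*)^{-2}.
\]
As long as $X_R\le(4C_*)^{-2}$, the estimate \eqref{key} gives
\[
\tfrac12X_R'+\tfrac14\mathcal Q_{\phi_R}(b)\le(1+F)(X_R+\epsilon_R),
\]
and so $X_R\le M$ by Gronwall's inequality. By continuity, $X_R\le M$ on all of $[0,T)$, and then $\mathcal Q_{\phi_R}(b)\in L^1(0,T)$. Now \eqref{energy}, \eqref{coer} and \eqref{lower} yield \eqref{gain}.
\end{proof}

For \eqref{E} we take $X_R=\|b\|_{\phi_R}^2$ and $F=0$. The bound on $X_R(0)$ follows from \eqref{small}. Thus \eqref{gain} holds. Next, \eqref{id}, \eqref{coer} and Proposition \ref{P33} with small $c_1$ give
\begin{equation}\label{Hs}
E_s'+\mathcal Q_{\psi_s}(b)\lesssim(1+E_\sigma^N+D_\sigma)E_s .
\end{equation}
By \eqref{gain} and Gronwall's inequality, $E_s$ is bounded on $[0,T)$.

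It remains to treat $m_v\ge r^6$ with $s>3$. Proposition \ref{P31} with $\phi=\psi_s$ and $\eta=0$ gives
\begin{equation}\label{end}
|\mathcal H_{\psi_s}(b)|\lesssim E_s\sum_l2^{3l}V_l+\|b\|_{L^2}E_s^{1/2}\|b_3\|_{H^{s+3}}.
\end{equation}
The last term is absorbed by the diffusion, up to a multiple of $E_s$. Splitting the sum at $2^{(s-3)l}\approx e+E_s^{1/2}$, we find
\[
\sum_l2^{3l}V_l\lesssim1+\|b_3\|_{H^3}\log(e+E_s).
\]
Since $\|b_3\|_{H^3}\in L^2(0,T)$ by \eqref{energy}, Gronwall's inequality bounds $\log(e+E_s)$. This proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}
We use case (A) of Propositions \ref{P32} and \ref{P33} with $\alpha=3$, $\delta=\frac18$, $\eta=\frac38$ and
\[
g_h(r)=r^\epsilon,\qquad G_R(r)=r^\epsilon\max\{1,r/R\}^{\frac14}.
\]
Here $K=1$, so $C_*$ is an absolute constant. Moreover $\mathcal D_{\phi_R}\le\mathcal Q_{\phi_R}$, and \eqref{coer} holds.

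As $R\to\infty$, the weight $\phi_R$ decreases to $\epsilon^2r^{2\epsilon}$. By dominated convergence, $\|b^{\mathrm{in}}\|_{\phi_R}\to\epsilon\|b^{\mathrm{in}}\|_{\dot H^\epsilon}$. With $c_0\triangleq(4C_*)^{-1}$ we can therefore fix $R$ such that $C_*\|b^{\mathrm{in}}\|_{\phi_R}<\frac12$. By \eqref{id}, \eqref{key} and continuity,
\[
\frac d{dt}\|b\|_{\phi_R}^2+\mathcal Q_{\phi_R}(b)\le0
\]
throughout the lifespan. Since \eqref{lower} remains true for $r\ge1$, we obtain \eqref{gain} if the lifespan $T$ is finite. Then \eqref{Hs} bounds $E_s$, and Proposition \ref{PA} completes the proof. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}
Suppose again that the lifespan $T$ is finite. The energy identity gives \eqref{energy}, together with $u\in L_T^\infty L^2_x$ and $\mathcal M^{\frac12}u\in L^2_TL^2_x$. For a weight $\phi$ we put
\[
X_\phi\triangleq\|u\|_\phi^2+\|b\|_\phi^2,\qquad Y_\phi\triangleq\|\mathcal M^{\frac12}u\|_\phi^2+\mathcal Q_\phi(b).
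\]
Then
\begin{equation}\label{idH}
\tfrac12X_\phi'+Y_\phi=\mathcal H_\phi(b)+\mathcal N_\phi,
\end{equation}
where
\begin{align*}
\mathcal N_\phi&\triangleq\sum_{i=1}^3\Big(\mathcal T(b_h;u_i,b_i)-\tfrac12\mathcal T(u_h;u_i,u_i)-\tfrac12\mathcal T(u_h;b_i,b_i)\Big),\\
\mathcal T(v;f,w)&\triangleq\int_{\R^2}(v\cdot\nabla f)\,\phi(\Lambda)w+(v\cdot\nabla w)\,\phi(\Lambda)f\,dx .
\end{align*}

\begin{proposition}\label{P61}
Suppose that $0\le r\phi'\le C_0\phi$, and let $v$ be divergence-free. Then
\[
|\mathcal T(v;f,w)|\lesssim S(v;f,w)+S(f;v,w)+S(w;v,f),
\]
where
\[
S(f;w,w')\triangleq\sum_{l\le k}\phi(2^k)\,2^{2l}[f]_l\widetilde{[w]}_k\widetilde{[w']}_k .
\]
We call the first argument of $S$ its low factor. Suppose also that $\phi(\lambda r)\le C_0\lambda^3\phi(r)$ for $\lambda\ge1$. Label the three factors of $S$ as $f_0,f_1,f_2$ in any way such that $f_1$ is not the low factor. Then
\begin{equation}\label{Sest}
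S\lesssim\|f_0\|_{\dot H^{2-\tau}}\|\Lambda^\tau f_1\|_\phi\|f_2\|_\phi\qquad(0<\tau\le1).
\end{equation}
For $\tau=0$ the same holds with $\|f_0\|_{\dot B^2_{2,1}}\triangleq\sum_l2^{2l}[f_0]_l$ in place of $\|f_0\|_{\dot H^2}$. The constants depend only on $C_0$ and $\tau$.
\end{proposition}

\begin{proof}
Give $v,f,w$ the frequencies $\xi^1,\xi^2,\xi^3$. Since $\hat v(\xi^1)\cdot\xi^2=-\hat v(\xi^1)\cdot\xi^3$, the symbol of $\mathcal T$ is bounded by $\min\{r_2,r_3\}|\phi(r_3)-\phi(r_2)|$. This is $\lesssim2^l\phi(2^k)$. Indeed, if $\xi^1$ is the shortest vector we use the mean value theorem, and otherwise the bound is immediate. The first claim now follows from \eqref{Young}.

If $f_0$ is the low factor, \eqref{Sest} follows from $\sum_{l\le k}2^{2l}[f_0]_l\lesssim2^{\tau k}\|f_0\|_{\dot H^{2-\tau}}$, and likewise for $\tau=0$. If $f_2$ is the low factor, the summand of $S$ is at most a constant times
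\[
2^{-\frac{k-l}2}\big(\phi(2^l)^{\frac12}[f_2]_l\big)\big(2^{(2-\tau)k}\widetilde{[f_0]}_k\big)\big(\phi(2^k)^{\frac12}2^{\tau k}\widetilde{[f_1]}_k\big),
\]
and we apply \eqref{sum}.
\end{proof}

\subsection{The viscous cases (2) and (3)}
Take $\delta=\alpha/24$. We first need a bound on $u_h$.

\begin{proposition}\label{P62}
In case (2) under (A), $u_h\in L^1_T\dot B^2_{2,1}$. In case (3), $u_h\in L^2_TH^{3/2}_x$.
\end{proposition}

\begin{proof}
In both situations $b_h\in L^2_TH_x^{5/4}$ by \eqref{energy} and \eqref{coer}, and $H^{5/4}$ is an algebra contained in $L^\infty$.

In case (2), with $\mathbb P$ the Leray projection,
\begin{equation}\label{NS}
\partial_tu_h-\Delta u_h=\mathbb P\dv(b_h\otimes b_h-u_h\otimes u_h).
\end{equation}
Proposition \ref{P61} with $\phi=\psi_{1/4}$ and $\tau=1$ gives
\[
\frac12\frac d{dt}\|u_h\|_{H^{1/4}}^2+\|\nabla u_h\|_{H^{1/4}}^2\lesssim\big(\|\nabla u_h\|_{L^2}\|\nabla u_h\|_{H^{1/4}}+\|b_h\|_{H^{5/4}}^2\big)\|u_h\|_{H^{1/4}}.
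\]
Hence $u_h\in L^2_TH_x^{5/4}$, and the right side of \eqref{NS} lies in $L^1_TH_x^{1/4}$. Duhamel's formula on each shell then gives $\int_0^T2^{2k}[u_h]_k\,dt\lesssim2^{-k/4}$ for $k\ge0$. The shells with $k<0$ are controlled by the energy.

In case (3) we use the quantity $z_3\triangleq\omega_3+b_3$, as in \cite[Proposition 6.1]{RY23}. By \eqref{comp} the terms $b_h\cdot\nabla j_3$ cancel, and
\[
\partial_tz_3+u_h\cdot\nabla z_3+\Lambda^\gamma z_3=b_h\cdot\nabla u_3\in L^1_TL^2_x.
\]
Thus $z_3\in L^2_TH_x^{\gamma/2}$. The same holds for $b_3$ by \eqref{energy}, and hence for $\omega_3$. Since $\gamma\ge1$, the claim follows.
\end{proof}

We claim that every $\phi$ satisfying both hypotheses of Proposition \ref{P61} obeys
\begin{equation}\label{Nest}
|\mathcal N_\phi|\le\tfrac14Y_\phi+F(t)X_\phi,\qquad F\in L^1(0,T),
\end{equation}
where $F$ depends on $\phi$ only through $C_0$. Call a component \emph{strongly damped} if its diffusion symbol is $\gtrsim r^2$ for $r\ge1$. In case (2) this includes $u$ and $b_h$, and also $b_3$ under (B). In case (3) it includes $u_3$ and $b_h$. Every sum $S$ arising from $\mathcal N_\phi$ is of one of three types.
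\begin{enumerate}[(i)]
\item At least two factors are strongly damped. We label them $f_0,f_1$ so that $f_1$ is not the low factor, and take $\tau=1$. Then $\|f_0\|_{\dot H^1}\in L^2(0,T)$ and $\|\Lambda f_1\|_\phi^2\lesssim X_\phi+Y_\phi$.
\item We are in case (2) under (A), and the factors are $u_h,b_3,b_3$. We take $f_0=u_h$ and $\tau=0$.
\item We are in case (3), and one factor is $u_h$. We take $f_0=u_h$ and $\tau=\frac12$. All components have diffusion of order at least one, so $\|\Lambda^{1/2}f_1\|_\phi^2\lesssim X_\phi+Y_\phi$.
\end{enumerate}
In each type, \eqref{Sest}, Proposition \ref{P62} and Young's inequality give \eqref{Nest}.

By \eqref{doub}, the weights $\phi_R$ are admissible with a common $C_0$. So \eqref{idH} and \eqref{Nest} allow us to apply Proposition \ref{P41} with $X_R=X_{\phi_R}$, and \eqref{gain} follows. The weight $\psi_{3/2}$ is also admissible. Proposition \ref{P33} and Gronwall's inequality then give $u,b\in L^\infty_TH_x^{3/2}$.

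Finally take $\phi=\psi_s$. Every component $f$ now satisfies $\sum_{l\le k}2^{2l}[f]_l\lesssim2^{k/2}$. Therefore $S\lesssim(X_\phi+Y_\phi)^{1/2}X_\phi^{1/2}$ whenever one of the two high factors has diffusion of order at least one. The only other sum is $S(u_h;b_3,b_3)$ in case (2) under (A), and it is $\lesssim\|u_h\|_{\dot B^2_{2,1}}X_\phi$. So \eqref{Nest} also holds for $\psi_s$. By \eqref{idH}, \eqref{gain} and Proposition \ref{P33}, $X_{\psi_s}$ is bounded on $[0,T)$. This proves cases (2) and (3).

\subsection{The inviscid case (1)}
We may assume $\alpha+\beta>5$. This is automatic under (A), and under (B) we can take $\beta$ slightly below $6-\alpha$. Fix $\kappa\in(0,\frac12)$ with
\[
2\kappa\le\min\{\alpha-2,\ \beta-2,\ \alpha+\beta-5\},
\]
and put $\delta\triangleq\kappa/12$. Then both symbols are $\gtrsim r^{2+\kappa}$ for $r\ge1$, so $b\in L^2_TH_x^{1+\kappa/2}$.

\emph{Step 1: the bound \eqref{gain}.} We test only the magnetic equation with $\phi_R(\Lambda)b$. The terms containing $u$ are in divergence form, and $2\eta=\kappa/2$. By \eqref{small} they contribute at most
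\[
C\|u\|_{L^2}\|b\|_{L^\infty}\|\nabla\phi_R(\Lambda)b\|_{L^2}\lesssim\epsilon_R\|u\|_{L^2}\|b\|_{H^{1+\kappa/2}}^2 .
\]
Proposition \ref{P41} with $X_R=\|b\|^2_{\phi_R}$ gives \eqref{gain}. In particular $b\in L^\infty_TL^q_x$, where $\frac2q\triangleq1-\sigma$.

The remaining steps use parabolic smoothing to bound the vorticity. This follows the strategy of \cite{CWY14,JZ15} for the 2-D MHD system without the Hall term.

\emph{Step 2: smoothing.} Let $\Delta_k$, $k\ge-1$, be the usual smooth Littlewood--Paley blocks, and let $\mathcal C^\rho\triangleq B^\rho_{\infty,\infty}$. For $\rho>0$ we have (see \cite[Chapter 2]{BCD11})
\begin{equation}\label{tame}
\|fw\|_{\mathcal C^\rho}\lesssim\|f\|_{L^\infty}\|w\|_{\mathcal C^\rho}+\|w\|_{L^\infty}\|f\|_{\mathcal C^\rho}.
\end{equation}
Let $m\in\{m_h,m_v\}$ and $k\ge1$. Let $\chi$ be a smooth cutoff supported in $\{\frac12\le|\xi|\le3\}$ and equal to $1$ on $\{\frac34\le|\xi|\le\frac83\}$. The bounds on $m'$ and $m''$ give
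\[
\|\chi(\xi)e^{-tm(2^k|\xi|)}\|_{H^2}\lesssim e^{-ctm(2^k)}.
\]
This norm controls the $L^1$-norm of the kernel. Hence $\|e^{-tm(\Lambda)}\Delta_kf\|_{L^p}\lesssim e^{-ctm(2^k)}\|\Delta_kf\|_{L^p}$ for all $p\in[1,\infty]$.

Since $b$ is locally in $L^2_tH^4_x$, we can choose $t_0\in(0,T)$ with $b(t_0)\in H^4$. For $t\in(t_0,T)$, let $\tn{\cdot}$ denote the supremum of a norm over $[t_0,t]$. The constants below do not depend on $t$. The Hall term \eqref{comp} equals $(-\nabla^\perp\dv(b_hb_3),\ \nabla^\perp\cdot\dv(b_h\otimes b_h))$. So for $k\ge1$ and $p\ge2$, Duhamel's formula gives
\begin{align}
\tn{\Delta_kb_h}_{L^p}&\lesssim2^{-3k}+2^{-(\alpha-\delta)k}\big(2^{2k}\tn{\Delta_k(b_hb_3)}_{L^p}+2^k\tn{\Delta_k(u_h\otimes b_h)}_{L^p}\big),\label{Dh}\\
\tn{\Delta_kb_3}_{L^p}&\lesssim2^{-3k}+2^{-\beta k}\big(2^{2k}\tn{\Delta_k(b_h\otimes b_h)}_{L^p}+2^k\tn{\Delta_k(u\otimes b)}_{L^p}\big).\label{Dv}
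\end{align}
Under (B), we may replace $\beta$ by $6-\alpha-\delta$ in \eqref{Dv}. Any fixed number of low blocks is controlled by the energy.

\emph{Step 3: $b$ is bounded.} Define $p\in[q,\infty)$ by $\frac2p\triangleq\alpha-2-\sigma$. We claim that $\tn{b_3}_{L^p}\lesssim1$. Under (A) this is Step 1, because $p=q$. Under (B), $b_h\otimes b_h$ is bounded in $L^{1/(1-\sigma)}$ and $u\otimes b$ is bounded in $L^{2/(2-\sigma)}$. Bernstein's inequality and \eqref{Dv} give
\[
\tn{\Delta_kb_3}_{L^p}\lesssim2^{-3k}+2^{-(6-\alpha-\delta)k}\big(2^{(6-\alpha-\sigma)k}+2^{(5-\alpha)k}\big)\lesssim2^{-\delta k},
\]
which proves the claim.

Next we apply \eqref{Dh} in $L^\infty$, estimating $b_hb_3$ in $L^p$ and $u_h\otimes b_h$ in $L^2$. This gives
\[
\tn{\Delta_kb_h}_{L^\infty}\lesssim2^{-3k}+(2^{-\delta k}+2^{-\kappa k})\tn{b_h}_{L^\infty}.
\]
Summing over $k\ge k_0$, we get $\tn{b_h}_{L^\infty}\le C2^{k_0}+C2^{-\delta k_0}\tn{b_h}_{L^\infty}$. A large $k_0$ yields $\tn{b_h}_{L^\infty}\lesssim1$. Then \eqref{Dv} gives $\tn{\Delta_kb_3}_{L^\infty}\lesssim2^{-\kappa k}(1+\tn{b_3}_{L^\infty})$, and the same argument bounds $b_3$.

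\emph{Step 4: $\omega_3$ and $u_3$ are bounded.} Put $W(t)\triangleq1+\tn{\omega_3}_{L^\infty}+\tn{u_3}_{L^\infty}$. Since $u$ is bounded in $L^2$, we have $\tn{u_h}_{\mathcal C^1}\lesssim W$. The inequality $\|u_h\|_{L^\infty}\lesssim2^k\|u_h\|_{L^2}+2^{-k}\|u_h\|_{\mathcal C^1}$, valid for $k\ge0$, then gives $\tn{u_h}_{L^\infty}^2\lesssim W$.

By \eqref{tame}--\eqref{Dv} and Step 3, $\tn{b}_{\mathcal C^{1+\kappa}}\lesssim W+\tn{b}_{\mathcal C^1}$. Interpolation with $L^\infty$ gives $\tn{b}_{\mathcal C^{1+\kappa}}\lesssim W$.

Let $\rho\triangleq4+\kappa-\alpha+\delta$. Our choice of $\kappa$ ensures $1<\rho\le\min\{2,\beta-1\}$. Thus \eqref{Dv} gives $\tn{b_3}_{\mathcal C^\rho}\lesssim W+\tn{b_h}_{\mathcal C^1}\lesssim W$. Now \eqref{Dh} gives
\begin{align*}
\tn{b_h}_{\mathcal C^{2+\kappa}}&\lesssim1+\tn{b_hb_3}_{\mathcal C^\rho}+\tn{u_h\otimes b_h}_{\mathcal C^1}\\
&\lesssim W+\tn{b_h}_{\mathcal C^2}+\tn{u_h}_{L^\infty}\tn{b_h}_{\mathcal C^2}^{1/2}\lesssim W+\tn{b_h}_{\mathcal C^2}.
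\end{align*}
The right side is finite for $t<T$ because $H^3\subset\mathcal C^2$. Interpolating once more, we arrive at
\begin{equation}\label{lin}
\tn{b_h}_{\mathcal C^{2+\kappa}}+\tn{b_3}_{\mathcal C^{1+\kappa}}\lesssim W.
\end{equation}
The velocity satisfies the transport equations
\begin{equation}\label{tr}
\partial_t\omega_3+u_h\cdot\nabla\omega_3=b_h\cdot\nabla j_3,\qquad\partial_tu_3+u_h\cdot\nabla u_3=b_h\cdot\nabla b_3 .
\end{equation}
By Step 3 and \eqref{lin}, both right sides are $\lesssim W$ in $L^\infty$. So $W(t)\lesssim1+\int_{t_0}^tW$, and $W$ is bounded.

\emph{Step 5: conclusion.} By \eqref{lin}, $b_h\cdot\nabla j_3$ is now bounded in $\mathcal C^\kappa$. The field $u_h$ is uniformly log-Lipschitz. Hence its forward and backward flow maps are H\"older continuous, with uniform constants and exponent $e^{-CT}$ (see \cite[Chapter 8]{MB02}). Integrating \eqref{tr} along the flow shows that $\omega_3$ is bounded in $\mathcal C^{\kappa'}$ for some $\kappa'>0$. Therefore $\nabla u_h$ is bounded.

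From \eqref{Dv} we obtain
\[
\tn{b_3}_{\mathcal C^{2+\kappa}}\lesssim1+\tn{b_h\otimes b_h}_{\mathcal C^2}+\tn{u\otimes b}_{\mathcal C^1}\lesssim1+\tn{\nabla u_3}_{L^\infty}.
\]
Differentiating the second equation in \eqref{tr} and applying Gronwall's inequality, we bound $\nabla u_3$. Thus $\nabla u$ and $\nabla b$ are bounded on $[t_0,T)\times\R^2$. The Kato--Ponce commutator estimate \cite{KP88} gives
\[
|\mathcal N_{\psi_s}|\lesssim(\|\nabla u\|_{L^\infty}+\|\nabla b\|_{L^\infty})X_{\psi_s}.
\]
Together with \eqref{idH}, \eqref{gain} and Proposition \ref{P33}, this bounds $X_{\psi_s}$ on $[t_0,T)$. The proof of Theorem \ref{T3} is complete. \qed

\section{Appendix}
\subsection{Local well-posedness and the weighted identities}
\begin{proposition}\label{PA}
In each setting of Theorems \ref{T1}--\ref{T3}, there is a unique $H^s$-solution on a time interval whose length depends only on the equation, on $s$, and on the $H^s$-norm of the data. It satisfies \eqref{id}, respectively \eqref{idH}, for all the weights used above.
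\end{proposition}

\begin{proof}
We treat \eqref{H}. For \eqref{E}, omit $u$ and its equation.

\emph{Existence.} Apply the Leray projection to the velocity equation, and project the data and the nonlinear terms onto $\{|\xi|\le n\}$. This gives an ordinary differential equation in the space of divergence-free $L^2$ fields with that Fourier support. Its solutions are global by the energy identity. They satisfy \eqref{idH}, because the projections are self-adjoint and commute with $\phi(\Lambda)$.

Write $X\triangleq X_{\psi_s}$. Since $s>2$, Proposition \ref{P61} gives $|\mathcal N_{\psi_s}|\lesssim X^{3/2}$. Since $\sigma+\max\{\mu,\nu\}\le3\le s$, we have $E_\sigma+D_\sigma\lesssim X$. Proposition \ref{P33} and \eqref{coer} therefore give
\[
X'+Y_{\psi_s}\lesssim(1+X)^{N+1}.
\]
In the last case of Theorem \ref{T1}, the same bound with $N=1$ follows from \eqref{end}, because $\sum_l2^{3l}V_l\lesssim X^{1/2}$ for $s>3$.

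We thus have bounds uniform in $n$ on an interval determined by $X(0)$. The time derivatives are bounded in a Sobolev space of negative order. A subsequence converges weakly-$*$ in $L^\infty_tH^s_x$ and strongly in $C_tH^2_{\mathrm{loc}}$. Its limit is a solution, weakly continuous in $H^s$, with $Y_{\psi_s}\in L^1_t$.

\emph{The identities.} The nonlinear terms lie in $L^\infty_tL^2_x$, so \eqref{idH} holds for the bounded weights $\min\{\phi,n\}$. Their symbols obey the majorants of Propositions \ref{P31} and \ref{P61} for $\phi$, uniformly in $n$. These majorants are integrable in time by Propositions \ref{P32} and \ref{P33}, or by \eqref{end}. Letting $n\to\infty$ in the time-integrated identity gives \eqref{idH} for $\phi$. In particular $X$ is continuous, which upgrades weak continuity in $H^s$ to strong continuity.

\emph{Uniqueness.} Let $(\bar u,\bar b)$ be the difference of two solutions, and let $j$ be the current of the first. In the $L^2$-estimate, the transport terms contribute at most $C\|(\bar u,\bar b)\|_{L^2}^2$. Put $\bar\jmath\triangleq\nabla\times\bar b$. Since $(\bar\jmath\times f)\cdot\bar\jmath=0$ for any $f$, the Hall terms contribute
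\[
-\int_{\R^2}\nabla\times(j\times\bar b)\cdot\bar b\,dx=-\int_{\R^2}(\bar b_h\cdot\nabla)j\cdot\bar b\,dx.
\]
If $s>3$, then $\nabla j$ is bounded and we are done by Gronwall's inequality. Otherwise put $\tau\triangleq\min\{\mu,\frac12\}$. The integral is at most
\[
\|\nabla j\|_{L^{2/\tau}}\|\bar b_h\|_{L^{2/(1-\tau)}}\|\bar b\|_{L^2}\lesssim\|b\|_{H^3}\|\bar b_h\|_{H^\mu}\|\bar b\|_{L^2}.
\]
By \eqref{coer}, the factor $\|\bar b_h\|_{H^\mu}$ is absorbed by the horizontal diffusion. Gronwall's inequality gives $(\bar u,\bar b)=0$.
\end{proof}

\end{document}
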